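\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

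\title{Central limit theorems for the martingale transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value of a one-dimensional martingale optimal transport problem whose marginals are known through samples of size $n$. For every Lipschitz cost, we show that the plug-in estimator converges at rate $n^{-1/2}$ and we identify its limit law. This holds for irreducible marginals under a tail condition which is met in the Bachelier and Black--Scholes models. For the upper price bound of the forward start straddle in these models, the limit is Gaussian with the smallest possible variance. If the cost is semiconvex in its second variable, irreducibility can be dropped: a penalized estimator obeys a limit theorem, and sample splitting yields asymptotically exact confidence intervals. Examples show that the rate $n^{-1/2}$ cannot be uniform without semiconvexity, and that no estimator is uniformly consistent in dimension two. The proofs extend the normalization of dual optimizers due to Beiglb\"ock, Lim and Ob\l\'oj.
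\end{abstract}
\maketitle

\section{Introduction}

Martingale optimal transport (MOT) asks for the cheapest martingale with two given marginals. It was introduced in \cite{BHP,GHT} to compute model-independent bounds on option prices. The best known examples are the two bounds for the forward start straddle $|y-x|$, found in \cite{HN,HK}. In most other cases there is no formula, and a standard method is to draw samples from the marginals and solve a linear program. One then needs to know the size and the distribution of the error. For classical optimal transport this is the subject of a well developed theory, see \cite{dBL,HKMS} and, for recent progress, \cite{GMS}.

Much less is known for MOT. Two empirical measures are usually not in convex order, so the empirical problem has to be repaired or relaxed. Alfonsi, Corbetta and Jourdain \cite{ACJ1,ACJ2} proposed several repairs and tested them numerically. On the line, the resulting estimators are consistent by the stability theorems of \cite{BP,Wi}. In higher dimensions stability fails \cite{BrJ}, although it can be recovered under additional assumptions \cite{MW}. Guo and Ob\l\'oj \cite{GO} relaxed the martingale constraint and obtained a rate on the line for costs with bounded second derivative in $y$. To our knowledge, no limit distribution has been obtained so far, and the rate $n^{-1/2}$ has not been established for non-smooth costs such as $-|y-x|$. Our aim is to settle both questions for two marginals on the line.

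The obstacle lies in the dual problem. Classical Kantorovich potentials inherit the Lipschitz constant of the cost, and this places them in a Donsker class. Martingale potentials need not even exist \cite{BHP}. Beiglb\"ock, Lim and Ob\l\'oj \cite{BLO} showed that they do exist if $c(x,\cdot)$ is semiconvex, and that they can be taken Lipschitz when the data are Lipschitz and the supports compact. Their idea is to subtract an affine function from the optimizer on each irreducible component. Convexity ensures that the normalized pieces are bounded and fit together. We carry this idea over to costs without any convexity, by normalizing on the cells of a grid adapted to the marginals.

We now fix the notation. All probability measures have a finite first moment. We write $\alpha(f)=\int f\,d\alpha$, denote the distribution function of $\alpha$ by $F_\alpha$, and put $u_\alpha(z)=\int|y-z|\,\alpha(dy)$. For $\alpha,\beta$ with the same mean, let
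\[
\Delta_{\alpha,\beta}(z):=\tfrac12\big(u_\beta(z)-u_\alpha(z)\big)=\int (y-z)^+\,(\beta-\alpha)(dy).
\]
Then $\Delta_{\alpha,\beta}'=F_\beta-F_\alpha$ a.e. The convex order $\alpha\preceq\beta$ means that $\Delta_{\alpha,\beta}\ge0$. By Strassen's theorem \cite{St} it holds exactly when the set $\MT(\alpha,\beta)$ of martingale couplings is non-empty. Throughout, the cost $c:\R^2\to\R$ is $L$-Lipschitz in each variable, with $L>0$. The primal problem is
\begin{equation}\label{primal}
\Pv(\alpha,\beta):=\min_{\pi\in\MT(\alpha,\beta)}\int c\,d\pi .
\end{equation}

A pair $(f,g)$ of continuous functions on an open interval $I$ is \emph{admissible on $I$} if for each $x\in I$ there is a number $h(x)$ with
\begin{equation}\label{adm}
g(y)-f(x)-h(x)(y-x)\le c(x,y)\qquad\text{for all } y\in I.
\end{equation}
By taking the concave envelope in $y$, this is equivalent to
\begin{equation}\label{twopoint}
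\E[g(Y)-c(x,Y)]\le f(x)
\end{equation}
for all $x\in I$ and all $I$-valued $Y$ with mean $x$ and at most two values. If $\alpha\preceq\beta$ are concentrated on $I$, $f\in L^1(\alpha)$ and $g\in L^1(\beta)$, then $\beta(g)-\alpha(f)\le\Pv(\alpha,\beta)$. In case of equality we call $(f,g)$ a \emph{dual maximizer} for $(\alpha,\beta)$.

Finally, $\mu\preceq\nu$ are the true marginals and $\Delta:=\Delta_{\mu,\nu}$. We observe independent samples $X_1,\dots,X_n$ from $\mu$ and $Y_1,\dots,Y_n$ from $\nu$, with empirical measures $\mu_n,\nu_n$. We let $G_\mu,G_\nu$ be independent centered Gaussian processes, indexed by functions, with covariances $\Cov_\mu$ and $\Cov_\nu$. The arrow $\Rightarrow$ denotes convergence in law.

\section{Main Results}

We begin with the estimator. Let $\bar x,\bar y$ be the sample means and $s_x^2,s_y^2$ the variances of $\mu_n,\nu_n$. The reweighted measures
\begin{equation}\label{reweight}
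\begin{gathered}
\alpha_n:=\big(1+\lambda_n(x-\bar x)\big)\mu_n,\qquad
\beta_n^0:=\big(1-\lambda_n(y-\bar y)\big)\nu_n,\\
\text{where}\quad\lambda_n:=\frac{\bar y-\bar x}{s_x^2+s_y^2},
\end{gathered}
\end{equation}
have mass one and the same mean. As in \cite{ACJ1}, we restore the convex order by letting $\beta_n$ be the measure with $u_{\beta_n}=\max(u_{\alpha_n},u_{\beta_n^0})$. It has finite support, contained in the convex hull of the data. The \emph{plug-in estimator} is
\[
\widehat\Pv_n:=\Pv(\alpha_n,\beta_n).
\]
It is the value of a finite linear program and has no tuning parameter. If $\lambda_n$ is undefined or some weight in \eqref{reweight} is negative, we put $\widehat\Pv_n=0$.

\begin{definition}\label{def:tame}
Assume that $I:=\{\Delta>0\}$ is an interval $(a,b)$ with $\mu(I)=\nu(I)=1$. A \emph{grid} is a strictly increasing sequence $(z_k)_{k\in\Z}$ with limits $a$ and $b$. Put
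\[
I_k:=[z_k,z_{k+1}),\quad \ell_k:=z_{k+1}-z_k,\quad \hat I_k:=[z_k-\ell_k,z_{k+1}+\ell_k],\quad d_k:=\inf_{I_k}\Delta,
\]
and let $w:=1+|k|$ on $I_k$. We call $(\mu,\nu)$ \emph{tame} if, for some grid and some $K\ge1$,
\begin{gather}
\sup_{I_k}\Delta+\ell_k\,\nu(\hat I_k)\le K d_k\qquad\text{for all }k\in\Z,\label{grid}\\
\int_I w^2\Big(\sqrt{F_\mu(1-F_\mu)}+\sqrt{F_\nu(1-F_\nu)}\Big)\,dy<\infty.\label{tail}
\end{gather}
\end{definition}

The first assumption says that $(\mu,\nu)$ is irreducible in the sense of \cite{BJ} and that $\nu$ does not charge the endpoints. Every grid which is locally fine enough satisfies \eqref{grid}, so tameness is a condition on the behaviour near $a$ and $b$. It does not involve the cost.

For functions $f,g$ define
\begin{align*}
b(f,g)&:=\frac{\Cov_\mu(f,\id)+\Cov_\nu(g,\id)}{\Var_\mu(\id)+\Var_\nu(\id)},\\
\G(f,g)&:=G_\nu(g)-G_\mu(f)-b(f,g)\big(G_\nu(\id)-G_\mu(\id)\big).
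\end{align*}
The variable $\G(f,g)$ does not change if the same affine function is added to $f$ and $g$. Its variance is
\[
\sigma^2(f,g)=\min_{t\in\R}\big\{\Var_\mu(f-t\,\id)+\Var_\nu(g-t\,\id)\big\}.
\]
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $c$ be Lipschitz and let $(\mu,\nu)$ be tame. Let $\cS$ be the set of locally Lipschitz dual maximizers $(f,g)$ for $(\mu,\nu)$ on $I$ with $|f'|,|g'|\le 13KL\,w$. Then $\cS$ is non-empty and
\[
\sqrt n\,\big(\widehat\Pv_n-\Pv(\mu,\nu)\big)\ \Rightarrow\ \max_{(f,g)\in\cS}\G(f,g).
\]
\end{theorem}

The next result gives conditions under which the limit is Gaussian.

\begin{theorem}\label{thm:gauss}
In the setting of Theorem \ref{thm:main}, assume that $\mu$ is equivalent to Lebesgue measure on an open interval $U\subseteq I$ and that $\partial_xc(x,y)$ exists whenever $x\ne y$. Assume also that some minimizer $\pi$ of \eqref{primal} for $(\mu,\nu)$ has the following property:
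\begin{equation}\label{move}
\parbox{0.8\textwidth}{for each compact $C\subset U$ there is $\delta>0$ such that, for $\mu$-a.e.\ $x\in C$, the kernel $\pi_x$ charges both $(-\infty,x-\delta)$ and $(x+\delta,\infty)$.}
\end{equation}
Then any two elements of $\cS$ differ, $\mu$-a.e.\ and $\nu$-a.e.\ respectively, by a common affine function. Hence
\[
\sqrt n\,\big(\widehat\Pv_n-\Pv(\mu,\nu)\big)\Rightarrow N(0,\sigma^2),\qquad \sigma^2=\sigma^2(f,g)\ \text{ for any }(f,g)\in\cS.
\]
Moreover, $\sigma^2$ is the efficiency bound in the model of all pairs in convex order: no regular estimator has a smaller asymptotic variance.
\end{theorem}

\begin{corollary}\label{cor:straddle}
Let $c(x,y)=-|y-x|$. If $(\mu,\nu)$ is tame and $\mu$ is equivalent to Lebesgue measure on an open interval $U\subseteq I$, then the conclusions of Theorem \ref{thm:gauss} hold.
\end{corollary}

We turn to marginals with an arbitrary decomposition into irreducible components. Following \cite{BLO}, call $c$ \emph{semiconvex} if there is an $L$-Lipschitz function $u$ such that $c(x,\cdot)+u$ is convex for every $x$. Examples are $|y-x|$, the forward start calls $(y-\theta x)^+$ and, after extension, all $C^2$ costs on a compact square. For $\Lambda>0$ and finitely supported $\alpha,\beta$, not necessarily in convex order, put
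\[
\Pv_\Lambda(\alpha,\beta):=\min_{\pi}\Big\{\int c\,d\pi+\Lambda\int\Big|\int(y-x)\,\pi_x(dy)\Big|\,\alpha(dx)\Big\},
\]
where $\pi$ runs over all couplings of $\alpha$ and $\beta$. Let $\cD_\Lambda$ be the set of pairs of $(\Lambda+L)$-Lipschitz functions which satisfy \eqref{adm} on $\R$ with $|h|\le\Lambda$. Let $\cS_\Lambda$ be the set of dual maximizers for $(\mu,\nu)$ which belong to $\cD_\Lambda$.

\begin{theorem}\label{thm:convex}
Let $c$ be semiconvex and $\Lambda\ge15L$. Let $\mu\preceq\nu$ be any pair with
\[
\Gamma:=\int_\R\Big(\sqrt{F_\mu(1-F_\mu)}+\sqrt{F_\nu(1-F_\nu)}\Big)\,dy<\infty.
\]
\begin{enumerate}
\item[(i)] We have $\E|\Pv_\Lambda(\mu_n,\nu_n)-\Pv(\mu,\nu)|\le(\Lambda+L)\Gamma n^{-1/2}$, and
\[
\sqrt n\,\big(\Pv_\Lambda(\mu_n,\nu_n)-\Pv(\mu,\nu)\big)\Rightarrow\max_{(f,g)\in\cS_\Lambda}\big(G_\nu(g)-G_\mu(f)\big).
\]
\item[(ii)] Let $(f_n,g_n)$ be a measurable choice of a maximizer of $\nu_n(g)-\mu_n(f)$ over $\cD_\Lambda$. Let $\mu_n',\nu_n'$ be the empirical measures of a second, independent pair of samples of size $n$. If $\Var_\mu(f)+\Var_\nu(g)>0$ for all $(f,g)\in\cS_\Lambda$, then
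\[
\sqrt n\ \frac{\nu_n'(g_n)-\mu_n'(f_n)-\Pv(\mu,\nu)}{\big(\Var_{\mu_n'}(f_n)+\Var_{\nu_n'}(g_n)\big)^{1/2}}\ \Rightarrow\ N(0,1).
\]
\end{enumerate}
\end{theorem}

For smooth costs and compact supports, the rate in (i) is in substance contained in \cite{GO}. Part (ii) requires no uniqueness of the dual maximizer. The device of evaluating an estimated dual solution on fresh data is known from causal inference \cite{JLS}.

The examples of Section \ref{sec:examples} indicate the scope of these results. Example \ref{ex:models} verifies tameness in the Bachelier and Black--Scholes models. Thus Corollary \ref{cor:straddle} and Theorem \ref{thm:convex} cover both price bounds for the straddle in these models. Example \ref{ex:slow} shows that the uniform rate of Theorem \ref{thm:convex} is lost, for every estimator, when semiconvexity is dropped, even for costs of class $C^{2-\epsilon}$. Example \ref{ex:plane} shows that in the plane no estimator is uniformly consistent, even for a polynomial cost. Some condition beyond irreducibility is to be expected in Theorem \ref{thm:main}, because \cite{BLO} gives an irreducible pair with a non-integrable dual optimizer for $-|y-x|$. We do not claim that \eqref{tail} is necessary, and we do not treat more than two marginals.

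\section{Proofs}

The main step is Proposition \ref{prop:truncate}. We write a dual optimizer as a uniformly Lipschitz pair plus a concave function, in the spirit of the concave moderators of \cite{BNT}. The concave function is affine between the points where it touches $g$, so subtracting it is a form of the piecewise affine normalization of \cite{BLO}. For convex costs it can be subtracted entirely. This is seen by stopping the martingale at the contact points, an argument used for Brownian stopping problems in \cite{GKP}. For Lipschitz costs, stopping has a price. We show that it is paid by retaining a bounded amount of curvature in each cell of the grid.

We use two integration by parts formulas. If $\alpha\preceq\beta$ and $\chi$ is concave and integrable, with curvature measure $\kappa=-\chi''$, then
\begin{equation}\label{ibp2}
\beta(\chi)-\alpha(\chi)=-\int\Delta_{\alpha,\beta}\,d\kappa .
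\end{equation}
For probability measures on $I$ put $\|\beta-\alpha\|_w:=\int_Iw\,|F_\beta-F_\alpha|\,dy$, and let $W(y):=\int_{z_0}^yw$. If $W$ is integrable for $\alpha$ and $\beta$, and $|g'|\le Cw$, then
\begin{equation}\label{ibp1}
\beta(g)-\alpha(g)=-\int_I g'\,(F_\beta-F_\alpha)\,dy.
\end{equation}
Recall also that $\int\sqrt{F(1-F)}<\infty$ implies a finite second moment. Under \eqref{tail}, the functions $\id$, $W$ and $\int_{z_0}^{\cdot}w^2$ are therefore square integrable for $\mu$ and $\nu$.

\begin{lemma}\label{lem:envelope}
Let $g:\R\to\R$ be continuous with $g(y)/|y|\to-\infty$ as $|y|\to\infty$. Suppose that at each point $g$ is touched from above by a function $v\ge g$ which is the sum of a linear and an $L$-Lipschitz function. Then $g-\conc g$ is $2L$-Lipschitz, where $\conc g$ is the concave envelope.
\end{lemma}

\begin{proof}
By the decay of $g$, the envelope $\phi:=\conc g$ is finite and the components of $\{g<\phi\}$ are bounded. On such a component $(p,q)$, the function $\phi$ is affine, say with slope $s$. Fix $y\in(p,q)$ and let $v$ touch $g$ at $y$, with linear part of slope $h$. We have $v(p)\ge\phi(p)$, $v(y)<\phi(y)$ and $v(q)\ge\phi(q)$. Hence $h-L<s<h+L$, and $v-\phi$ is $2L$-Lipschitz on $[p,q]$. It follows that
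\[
(g-\phi)(y')\le(v-\phi)(y')\le(g-\phi)(y)+2L|y-y'|,\qquad y'\in[p,q].
\]
So $g-\phi$ is $2L$-Lipschitz on each component. It is continuous and vanishes elsewhere.
\end{proof}

\begin{lemma}\label{lem:discrete}
Let $\alpha\preceq\beta$ be finitely supported. There is a pair $(f,g)$ of at most quadratic growth, admissible on $\R$, with $\beta(g)-\alpha(f)\ge\Pv(\alpha,\beta)$ and the following properties. The function $\phi:=\conc g$ is finite, its curvature is concentrated on $\{g=\phi\}$, $g-\phi$ is $2L$-Lipschitz, and $f-\phi$ is $8L$-Lipschitz.
\end{lemma}

\begin{proof}
Let $x_i,y_j$ be the atoms. Linear programming duality gives numbers $f_i,g_j,h_i$ which satisfy \eqref{adm} at the atoms and attain the value $\Pv(\alpha,\beta)$. Choose $R$ with $R-y_j^2\ge g_j$ for all $j$, and set
\[
g(y):=\min\Big\{R-y^2,\ \min_i\big(f_i+h_i(y-x_i)+c(x_i,y)\big)\Big\}.
\]
As in \cite{BLO}, put $H(x,\cdot):=\conc(g-c(x,\cdot))$ and $f(x):=H(x,x)$. Then \eqref{adm} holds on $\R$, $g(y_j)\ge g_j$ and $f(x_i)\le f_i$.

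Lemma \ref{lem:envelope} applies to $g$ with constant $L$, and to $g-c(x,\cdot)$ with constant $2L$. So $g-\phi$ is $2L$-Lipschitz, and
\[
H(x,\cdot)-\phi=\big[H(x,\cdot)-(g-c(x,\cdot))\big]+[g-\phi]-c(x,\cdot)
\]
is $7L$-Lipschitz. Since $H$ is $L$-Lipschitz in $x$, the function $f-\phi$ is $8L$-Lipschitz. The growth bound follows from $g\le\phi\le R$.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $(X,Y)$ be a martingale with values in an open interval $I$, and let $Z$ be relatively closed in $I$. On a suitable probability space there is a martingale $(X,Y',Y)$ such that, almost surely:
\begin{enumerate}
\item[(a)] $Y'=Y$ or $Y'\in Z$;
\item[(b)] $Y'=X$ if $X\in Z$, and otherwise $Y'$ lies in the closure of the component of $I\setminus Z$ containing $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Skorokhod's original embedding, we can realize $(X,Y)$ as $(B_0,B_\tau)$. Here $B$ is a Brownian motion and $\tau$ is its first hitting time of the endpoints of a random compact subinterval of $I$, which contains $B_0$ and is known at time $0$. Let $\sigma$ be the first hitting time of $Z$, and take $Y':=B_{\tau\wedge\sigma}$.
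\end{proof}

The value $\Pv$ is lower semicontinuous for the Wasserstein distance $\mathcal W_1$ of the marginals. Indeed, optimal couplings are tight and uniformly integrable, so their limit points are martingale couplings and their costs converge. This lets us pass from finite supports to general ones.

\begin{lemma}\label{lem:approx}
Let $\alpha\preceq\beta$ be concentrated on $I$ and let $W$ be integrable for both. There are finitely supported $\alpha^j\preceq\beta^j$ on $I$ with $\|\alpha^j-\alpha\|_w+\|\beta^j-\beta\|_w\to0$ and $\liminf_j\Pv(\alpha^j,\beta^j)\ge\Pv(\alpha,\beta)$. The same holds with $I=\R$ and $w\equiv1$.
\end{lemma}

\begin{proof}
Take a martingale $(X,Y)$ with marginals $\alpha,\beta$, and refining finite partitions of $I$ which generate the Borel sets. Let $X^j$ be the conditional expectation of $X$ given the set of the $j$-th partition containing $X$. Let $Y^j$ be that of $Y$ given the two sets containing $X$ and $Y$. Then $(X^j,Y^j)$ is a martingale with finitely many values, and it converges a.s.\ to $(X,Y)$. Since $|W|$ is convex, Jensen's inequality shows that $W(X^j)$ and $W(Y^j)$ are uniformly integrable. Thus the law $\alpha^j$ of $X^j$ satisfies $\|\alpha^j-\alpha\|_w\le\E|W(X^j)-W(X)|\to0$, and likewise for $\beta^j$. Lower semicontinuity gives the claim on the values.
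\end{proof}

The next proposition normalizes the optimizer of one pair of marginals so that it can be compared with the value of another.

\begin{proposition}\label{prop:truncate}
Let $(\mu,\nu)$ be tame and let $\alpha\preceq\beta$ be finitely supported in $I$. There are locally Lipschitz functions $\tilde f,\tilde g$ on $I$ with $|\tilde f'|,|\tilde g'|\le13KL\,w$, and a set $A\subseteq\Z$, such that
\begin{align}
\Pv(\alpha,\beta)&\le\beta(\tilde g)-\alpha(\tilde f),\label{tr1}\\
\nu(\tilde g)-\mu(\tilde f)&\le\Pv(\mu,\nu)-L\sum_{k\in A}d_k.\label{tr2}
\end{align}
Moreover, $(\tilde f,\tilde g)$ is admissible on $(z_j,z_k)$ whenever $j<k$ and $A\cap[j,k)=\emptyset$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Take $f,g,\phi$ from Lemma \ref{lem:discrete}, and let $\kappa:=-\phi''$. Put $\theta:=5KL$ and
\[
A:=\{k:\kappa(I_k)>\theta\}.
\]
Define a measure $\kappa^0\le\kappa$ as follows. It equals $\kappa$ on $I_k$ for $k\notin A$, it equals $\theta\kappa/\kappa(I_k)$ on $I_k$ for $k\in A$, and it vanishes outside $I$. Let $\phi^0$ be a concave function with curvature $\kappa^0$ and left derivative $0$ at $z_0$. Each cell has $\kappa^0$-mass at most $\theta$, so $|(\phi^0)'|\le\theta w$ on $I$. The function $\chi:=\phi-\phi^0$ is concave. Set
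\[
\tilde f:=f-\chi=(f-\phi)+\phi^0,\qquad \tilde g:=g-\chi=(g-\phi)+\phi^0 .
\]
Their derivatives are bounded by $8L+\theta w\le13KL\,w$. Inequality \eqref{tr1} holds because $\beta(\chi)\le\alpha(\chi)$. If $A\cap[j,k)=\emptyset$, then $\chi$ is affine on $(z_j,z_k)$, so $(\tilde f,\tilde g)$ is admissible there.
\smallskip

\noindent{\bf Step 2.} Let $(X,Y)$ be an optimal martingale for $(\mu,\nu)$. Apply Lemma \ref{lem:stop} with
\[
Z:=\{g=\phi\}\cap\bigcup_{k\in A}\bar I_k,
\]
and let $\nu'$ be the law of $Y'$. Since $\mu\preceq\nu'\preceq\nu$, all three measures have second moments, so the expectations below are finite. Admissibility of $(f,g)$ gives $\E[g(Y')]-\mu(f)\le\E[c(X,Y')]$. By property (a) and $g\le\phi$, we have $g(Y)-g(Y')\le\phi(Y)-\phi(Y')$. Therefore
\begin{equation}\label{stopped}
\nu(g)-\mu(f)\le\Pv(\mu,\nu)+L\,\E|Y-Y'|+\E[\phi(Y)-\phi(Y')].
\end{equation}
By property (b), $\Delta_{\mu,\nu'}=0$ on $Z$, that is, $\Delta_{\nu',\nu}=\Delta$ on $Z$. For $k\in A$, the restriction of $\kappa$ to $I_k$ is concentrated on $Z$. Hence \eqref{ibp2} yields
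\begin{equation}\label{gain}
\E[\phi(Y)-\phi(Y')]=-\int\Delta_{\nu',\nu}\,d\kappa\le-\sum_{k\in A}\int_{I_k}\Delta\,d\kappa .
\end{equation}
In particular the last sum is finite, and so is $\sum_{k\in A}d_k$.
\smallskip

\noindent{\bf Step 3.} We bound the price of stopping. Let $\psi_k(y):=(z_k-y)^++(y-z_{k+1})^+$ be the distance to $\bar I_k$. For $z\in\bar I_k$ and $y\in\R$, considering the cases $\psi_k(y)>\ell_k$ and $\psi_k(y)\le\ell_k$ shows that
\[
|y-z|\le2\psi_k(y)+2\ell_k\mathbf 1_{\hat I_k}(y).
\]
The function $\psi_k$ is convex and vanishes on $\bar I_k$. By conditional Jensen,
\begin{align*}
\E[\psi_k(Y);Y'\in\bar I_k]&\le\E[\psi_k(Y)-\psi_k(Y')]\\
&\le\E[\psi_k(Y)-\psi_k(X)]=\Delta(z_k)+\Delta(z_{k+1}).
\end{align*}
With \eqref{grid} this gives $\E[|Y-Y'|;Y'\in\bar I_k]\le4Kd_k$. By property (a),
\begin{equation}\label{loss}
\E|Y-Y'|\le4K\sum_{k\in A}d_k .
\end{equation}

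\noindent{\bf Step 4.} Since $\Delta$ vanishes outside $I$, formula \eqref{ibp2} gives
\[
\nu(\tilde g)-\mu(\tilde f)=\nu(g)-\mu(f)+\sum_{k\in A}\int_{I_k}\Delta\,d(\kappa-\kappa^0).
\]
Inserting \eqref{stopped}, \eqref{gain} and \eqref{loss}, we obtain
\[
\nu(\tilde g)-\mu(\tilde f)\le\Pv(\mu,\nu)+\sum_{k\in A}\Big(4KL\,d_k-\int_{I_k}\Delta\,d\kappa^0\Big).
\]
For $k\in A$ the last integral is at least $\theta d_k=5KL\,d_k$. This proves \eqref{tr2}.
\end{proof}

We deduce that $\Pv$ is directionally differentiable along pairs in convex order. The passage from a compact set of dual variables to a directional derivative is classical, see \cite{Sh,HKMS}.

\begin{proposition}\label{prop:deriv}
Let $(\mu,\nu)$ be tame. Then $\cS\ne\emptyset$. Let $t_n\downarrow0$ and let $\alpha_n\preceq\beta_n$ be any probability measures on $I$ such that, in $L^1(I,w\,dy)$,
\[
\xi_n:=\frac{F_{\alpha_n}-F_\mu}{t_n}\to\xi,\qquad\eta_n:=\frac{F_{\beta_n}-F_\nu}{t_n}\to\eta .
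\]
Then
\[
\frac{\Pv(\alpha_n,\beta_n)-\Pv(\mu,\nu)}{t_n}\to\max_{(f,g)\in\cS}\int_I(f'\xi-g'\eta)\,dy.
\]
\end{proposition}

\begin{proof}
For $(f,g)\in\cS$, weak duality and \eqref{ibp1} give
\[
\Pv(\alpha_n,\beta_n)\ge\beta_n(g)-\alpha_n(f)=\Pv(\mu,\nu)+t_n\int(f'\xi_n-g'\eta_n).
\]
So the lower limit of the difference quotient is at least the supremum over $\cS$.

For the upper limit, Lemma \ref{lem:approx} allows us to assume that $\alpha_n,\beta_n$ are finitely supported: we move them by at most $t_n^2$ in $\|\cdot\|_w$ and lower the value by at most $t_n^2$. Take $f_n,g_n,A_n$ from Proposition \ref{prop:truncate}, and write $V_n:=\nu(g_n)-\mu(f_n)$. Then
\begin{equation}\label{upper}
\Pv(\alpha_n,\beta_n)\le V_n+t_n\int(f_n'\xi_n-g_n'\eta_n),\qquad V_n\le\Pv(\mu,\nu)-L\sum_{k\in A_n}d_k .
\end{equation}
The integrals are bounded, and $\liminf\Pv(\alpha_n,\beta_n)\ge\Pv(\mu,\nu)$ by lower semicontinuity. Hence $V_n\to\Pv(\mu,\nu)$ and $\sum_{k\in A_n}d_k\to0$. As $d_k>0$, each fixed $k$ lies outside $A_n$ for large $n$. So on each bounded open interval with closure in $I$, the pair $(f_n,g_n)$ is eventually admissible.

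Subtracting a common constant, assume $g_n(z_0)=0$. Then $f_n(z_0)$ is bounded, because $V_n$ is. By the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence along which $(f_n,g_n)$ converges locally uniformly to some $(f,g)$. The functions are dominated by a multiple of $1+|W|$, so $\nu(g)-\mu(f)=\Pv(\mu,\nu)$. Condition \eqref{twopoint} and the bounds on the derivatives pass to the limit. Thus $(f,g)\in\cS$. Moreover $f_n'/w\to f'/w$ and $g_n'/w\to g'/w$ weak-$*$ in $L^\infty$, so
\[
\int(f_n'\xi_n-g_n'\eta_n)\to\int(f'\xi-g'\eta)
\]
along this subsequence. Together with \eqref{upper}, this gives the upper bound and shows that the supremum is attained. Applied to $(\alpha_n,\beta_n)\equiv(\mu,\nu)$, the same argument shows that $\cS\ne\emptyset$.
\end{proof}

For the probabilistic part we use \cite[Theorem 2.1]{dBGM}: if $\int\sqrt{F(1-F)}<\infty$, the empirical process $\sqrt n(F_n-F)$ converges in law in $L^1(\R)$ to $\mathbb B\circ F$, where $\mathbb B$ is a Brownian bridge. We also use the extended continuous mapping theorem \cite[Theorem 1.11.1]{vdVW}. It says that $\zeta_n\Rightarrow\zeta$, with $\zeta$ separable, implies $\Phi_n(\zeta_n)\Rightarrow\Phi(\zeta)$, provided $\Phi_n(x_n)\to\Phi(x)$ whenever $x_n\to x$ with $x_n$ in the domain of $\Phi_n$.

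\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1.} After the change of variable $y\mapsto\int_{z_0}^yw^2$, condition \eqref{tail} and the theorem just quoted give
\[
\sqrt n\,(F_{\mu_n}-F_\mu,\ F_{\nu_n}-F_\nu)\Rightarrow(\mathbb B_1\circ F_\mu,\ \mathbb B_2\circ F_\nu)\quad\text{in }L^1(I,w^2dy)^2,
\]
with independent bridges. In view of \eqref{ibp1}, we realize $G_\mu(f)$ as $-\int f'\,\mathbb B_1\circ F_\mu$, and similarly for $G_\nu$. Jointly with this convergence,
\[
\sqrt n\,\lambda_n\Rightarrow\lambda:=\frac{G_\nu(\id)-G_\mu(\id)}{\Var_\mu(\id)+\Var_\nu(\id)}.
\]
The second moments are finite, so $\max_i(|X_i|+|Y_i|)=o_P(\sqrt n)$. Hence the weights in \eqref{reweight} are positive with probability tending to one. We work on this event.

Let $m$ be the common mean of $\mu$ and $\nu$. We have $F_{\alpha_n}-F_{\mu_n}=\lambda_nQ_n$, where
\[
Q_n(y)=\int(x-\bar x)\big(\mathbf 1_{x\le y}-\mathbf 1_{m\le y}\big)\,\mu_n(dx).
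\]
The $L^1(w^2dy)$-norm of $\mathbf 1_{x\le\cdot}-\mathbf 1_{m\le\cdot}$ is $|\int_m^xw^2|$, which belongs to $L^2(\mu)$. Write $x-\bar x=(x-m)-(\bar x-m)$. The law of large numbers in $L^1(w^2dy)$ then shows that $Q_n$ converges a.s.\ to $Q_\mu(y):=\int_{x\le y}(x-m)\,d\mu$. The same applies to $\nu$. Therefore, in $L^1(I,w^2dy)^2$,
\begin{equation}\label{limit}
\begin{gathered}
\sqrt n\,(F_{\alpha_n}-F_\mu,\ F_{\beta_n^0}-F_\nu)\Rightarrow(\xi,\eta),\\
\xi:=\mathbb B_1\circ F_\mu+\lambda Q_\mu,\qquad\eta:=\mathbb B_2\circ F_\nu-\lambda Q_\nu .
\end{gathered}
\end{equation}
Since $\int f'Q_\mu=-\Cov_\mu(f,\id)$, and likewise for $\nu$, we have $\int(f'\xi-g'\eta)=\G(f,g)$.
\smallskip

\noindent{\bf Step 2.} We claim that the repair is negligible:
\begin{equation}\label{repair}
\|\beta_n-\beta_n^0\|_w=o_P(n^{-1/2}).
\end{equation}
First note that
\begin{equation}\label{variation}
\int_{I_k}|\Delta'|\le3Kd_k .
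\end{equation}
Indeed, $v(y):=\int_{z_k}^y\nu((z_k,s])\,ds$ is non-decreasing on $I_k$ and bounded there by $\ell_k\nu(\hat I_k)\le Kd_k$. As $\Delta''=\nu-\mu$, the function $\Delta-v$ is concave on $I_k$. Its oscillation is at most $Kd_k$ by \eqref{grid}, so its variation is at most $2Kd_k$.

Put $\Delta_n:=\Delta_{\alpha_n,\beta_n^0}$ and $e_n:=\Delta_n-\Delta$. The function $e_n$ tends to zero at $a$ and $b$. By \eqref{limit}, $\sqrt n\,e_n'\Rightarrow\eta-\xi$ in $L^1(w^2dy)$. Since $\Delta_{\alpha_n,\beta_n}=\Delta_n^+$, we have
\[
|F_{\beta_n}-F_{\beta_n^0}|=\mathbf 1_{\{\Delta_n<0\}}|\Delta_n'|\quad\text{a.e.}
\]
Let $B_n$ be the set of those $k$ for which $I_k$ meets $\{\Delta_n<0\}$. For $k\in B_n$ we have $d_k\le\sup_{I_k}|e_n|$, and hence
\begin{equation}\label{cells}
d_k\le\int_{z_k}^b|e_n'|\qquad\text{and}\qquad d_k\le\int_a^{z_{k+1}}|e_n'| .
\end{equation}
In particular, for fixed $N$, the set $B_n$ avoids $[-N,N]$ with probability tending to one. On that event we use \eqref{variation}, the first bound of \eqref{cells} for $k>N$, and the second for $k<-N$. Exchanging sum and integral gives
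\begin{align*}
\|\beta_n-\beta_n^0\|_w&\le\sum_{k\in B_n}(1+|k|)\Big(3Kd_k+\int_{I_k}|e_n'|\Big)\\
&\le(3K+1)\int_{\{w>N+1\}}w^2|e_n'| .
\end{align*}
After multiplication by $\sqrt n$, the last integral converges in law to $\int_{\{w>N+1\}}w^2|\eta-\xi|$. This tends to zero a.s.\ as $N\to\infty$, and \eqref{repair} follows.
\smallskip

\noindent{\bf Step 3.} By \eqref{limit} and \eqref{repair}, $\sqrt n(F_{\alpha_n}-F_\mu,F_{\beta_n}-F_\nu)\Rightarrow(\xi,\eta)$ in $L^1(I,w\,dy)^2$. The measures $\alpha_n\preceq\beta_n$ are concentrated on $I$. Proposition \ref{prop:deriv} with $t_n=n^{-1/2}$ and the extended continuous mapping theorem complete the proof.
\end{proof}

In the next two proofs we associate with $(f,g)\in\cS$ a function $h$ as in \eqref{adm}, and the slack
\[
s(x,y):=c(x,y)+f(x)+h(x)(y-x)-g(y)\ge0 .
\]
Taking $y=x\pm r$ with $r$ small shows that $h$ is locally bounded. If $\pi$ is a minimizer, then $\int s(x,y)\,\pi_x(dy)$ has $\mu$-integral zero. So for $\mu$-a.e.\ $x$, the continuous function $s(x,\cdot)$ vanishes on $I\cap\supp\pi_x$. We call such points $x$ \emph{tight}. The first order conditions below are those of \cite{HLT}.

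\begin{proof}[Proof of Theorem \ref{thm:gauss}]
{\bf Step 1.} We show that $h$ is locally Lipschitz on $U$. Let $C\subset U$ be a compact interval. By \eqref{move}, for a.e.\ $x\in C$ there are points $y_-(x)<x-\delta$ and $y_+(x)>x+\delta$ in $I\cap\supp\pi_x$. If such an $x$ is tight, then for all $x'\in C$ and $y=y_\pm(x)$,
\[
0\le s(x',y)-s(x,y)\le M|x'-x|+\big(h(x')-h(x)\big)(y-x).
\]
Here $M$ depends only on $L$, the Lipschitz constant of $f$ on $C$ and the bound for $h$ on $C$. The two choices of $y$ give $|h(x')-h(x)|\le M|x'-x|/\delta$. These points $x$ are dense in $C$, so $h$ is Lipschitz on $C$.
\smallskip

\noindent{\bf Step 2.} For a.e.\ $x\in U$, both $f$ and $h$ are differentiable at $x$, and $s(\cdot,y_\pm(x))$ has a minimum at $x$. Hence
\[
\partial_xc(x,y_\pm(x))+f'(x)-h(x)+h'(x)\big(y_\pm(x)-x\big)=0 .
\]
Let $\bar f,\bar g,\bar h$ be the differences of the functions belonging to two elements of $\cS$. The points $y_\pm(x)$ depend only on $\pi$, so $\bar f'-\bar h+\bar h'\cdot(y_\pm-x)=0$ a.e.\ on $U$. As $y_-\ne y_+$, we get $\bar h'=0$ and $\bar f'=\bar h$ a.e. Thus $\bar f$ agrees on $U$ with an affine function $l$ of slope $\bar h$. Both slacks vanish $\pi$-a.e., so $\bar g(y)=\bar f(x)+\bar h(x)(y-x)=l(y)$ for $\pi$-a.e.\ $(x,y)$. This proves uniqueness, and the Gaussian limit follows from Theorem \ref{thm:main}.
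\smallskip

\noindent{\bf Step 3.} For efficiency, view the data as i.i.d.\ pairs with law $\mu\otimes\nu$. Let $p,q$ be bounded functions with compact support in $I$ such that
\begin{equation}\label{scores}
\mu(p)=\nu(q)=0,\qquad\mu(p\,\id)=\nu(q\,\id).
\end{equation}
Replacing $(\mu,\nu)$ by $((1+tp)\mu,(1+tq)\nu)$ changes $\Delta$ by $t$ times a bounded function with compact support in $I$. So the perturbed pair is in convex order for small $|t|$. This path has score $p(x)+q(y)$. By Proposition \ref{prop:deriv} and Step 2, the derivative of $\Pv$ along it is
\[
\nu(gq)-\mu(fp)=\int\big(g(y)-f(x)\big)\big(p(x)+q(y)\big)\,d(\mu\otimes\nu).
\]
Such pairs $(p,q)$ form a dense subspace of the closed subspace of $L^2(\mu)\times L^2(\nu)$ defined by \eqref{scores}, because the latter has finite codimension. The canonical gradient is therefore the component of $g(y)-f(x)$ orthogonal to the constants and to $y-x$. Its variance is $\sigma^2(f,g)$. By the convolution theorem \cite[Theorem 25.20]{vdV}, this is a lower bound for the asymptotic variance of every regular estimator.
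\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:straddle}]
We verify \eqref{move} for any minimizer $\pi$. Take $(f,g)\in\cS$ and $z\in U$. Since $\Delta(z)>0$, the set of $x$ for which $\pi_x$ charges both sides of $z$ has positive $\mu$-measure. As $\mu$ has no atoms, we find a tight $x\ne z$ and points $y_1<z<y_2$ with $s(x,y_1)=s(x,y_2)=0$. Let $Y$ take the values $y_1,y_2$ and have mean $z$. By \eqref{twopoint} at $z$ and by $s(x,z)\ge0$,
\begin{align*}
f(z)\ge\E\big[g(Y)+|Y-z|\big]&=f(x)+h(x)(z-x)+\E\big[|Y-z|-|Y-x|\big]\\
&\ge g(z)+\E\big[|z-x|+|Y-z|-|Y-x|\big].
\end{align*}
One of $y_1,y_2$ lies on the same side of $z$ as $x$, so the last expectation is positive. Thus $f>g$ on $U$.

Let $C\subset U$ be compact. As $f,g$ are continuous and $h$ is bounded on $C$, there is $\delta>0$ such that $s(x,y)>0$ for $x\in C$ and $|y-x|\le\delta$. For tight $x\in C$, the kernel $\pi_x$ therefore gives no mass to $[x-\delta,x+\delta]$. Its mean is $x$, so \eqref{move} holds.
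\end{proof}

It remains to treat semiconvex costs. For compactly supported marginals, the second part of the next proposition is the regularity theorem of \cite{BLO}, up to constants. We need it for unbounded supports.

\begin{proposition}\label{prop:penalty}
For finitely supported $\alpha,\beta$ we have
\[
\Pv_\Lambda(\alpha,\beta)=\max_{(f,g)\in\cD_\Lambda}\big(\beta(g)-\alpha(f)\big).
\]
If $c$ is semiconvex and $\Lambda\ge15L$, then $\cS_\Lambda\ne\emptyset$ for every pair $\mu\preceq\nu$.
\end{proposition}

\begin{proof}
{\bf Step 1.} By linear programming duality, $\Pv_\Lambda(\alpha,\beta)$ is the maximum of the dual objective over numbers $f_i,g_j$ and $|h_i|\le\Lambda$ which satisfy \eqref{adm} at the atoms. Given an optimal choice, put
\begin{align*}
g(y)&:=\min_i\big(f_i+h_i(y-x_i)+c(x_i,y)\big),\\
f(x)&:=\inf_{|h|\le\Lambda}\ \sup_y\big(g(y)-c(x,y)-h(y-x)\big).
\end{align*}
For fixed $h$, the supremum is either identically $+\infty$ or $(\Lambda+L)$-Lipschitz in $x$. It is finite for $h=h_1$, and it is at least $g(x)-c(x,x)$. The infimum is attained by lower semicontinuity in $h$. So $(f,g)\in\cD_\Lambda$, with $f(x_i)\le f_i$ and $g(y_j)\ge g_j$. This proves the first claim.
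\smallskip

\noindent{\bf Step 2.} Let $\alpha\preceq\beta$ be finitely supported. Apply Lemma \ref{lem:discrete} to the $2L$-Lipschitz cost $\tilde c(x,y):=c(x,y)+u(y)$, which is convex in $y$. The functions $\tilde f:=f-\phi$ and $\tilde g:=g-\phi$ are Lipschitz with constants $16L$ and $4L$. We check that they are admissible for $\tilde c$.

Let $Y$ have at most two values and mean $x$. Apply Lemma \ref{lem:stop} with $I=\R$, $X=x$ and $Z=\{\tilde g=0\}$. Since $\tilde g\le0$, property (a) gives $\tilde g(Y)\le\tilde g(Y')$. Property (b) gives $\E[\phi(Y')]=\phi(x)$. By convexity, $\E[\tilde c(x,Y')]\le\E[\tilde c(x,Y)]$. Hence
\[
\E[\tilde g(Y)-\tilde c(x,Y)]\le\E[g(Y')-\tilde c(x,Y')]-\phi(x)\le\tilde f(x),
\]
which is \eqref{twopoint}. As $\tilde g-\tilde c(x,\cdot)$ is $6L$-Lipschitz, letting $y\to\pm\infty$ in \eqref{adm} shows that $|h|\le6L$. Thus $(\tilde f,\tilde g-u)$ belongs to $\cD_\Lambda$ for the cost $c$. Since $\beta(\phi)\le\alpha(\phi)$, its value is at least $\Pv(\alpha,\beta)$.
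\smallskip

\noindent{\bf Step 3.} Approximate $(\mu,\nu)$ as in Lemma \ref{lem:approx}, with $w\equiv1$. Step 2 provides pairs $(f_j,g_j)\in\cD_\Lambda$ with $\liminf(\nu(g_j)-\mu(f_j))\ge\Pv(\mu,\nu)$. Normalize them by $g_j(0)=0$. Then $f_j(0)$ is bounded, and a subsequence converges locally uniformly. The set $\cD_\Lambda$ is closed under this convergence, so by dominated convergence the limit lies in $\cS_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $V(f,g):=\nu(g)-\mu(f)$. By Proposition \ref{prop:penalty}, $\Pv(\mu,\nu)$ is the maximum of $V$ over $\cD_\Lambda$, and $\Pv_\Lambda(\mu_n,\nu_n)$ is the maximum of its empirical version. Their difference is at most $(\Lambda+L)\int(|F_{\mu_n}-F_\mu|+|F_{\nu_n}-F_\nu|)$. Taking expectations gives the bound in (i).

Next let $t_n\downarrow0$, and let $\xi_n\to\xi$ and $\eta_n\to\eta$ in $L^1(\R)$ be deterministic. Put $l_n(f,g):=\int(f'\xi_n-g'\eta_n)$, and define $l$ in the same way from $\xi,\eta$. If $(f_n,g_n)$ maximizes $V+t_nl_n$ over $\cD_\Lambda$, then
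\[
0\le\frac{\Pv(\mu,\nu)-V(f_n,g_n)}{t_n}\le l_n(f_n,g_n)-\max_{\cS_\Lambda}l_n .
\]
The right side is bounded, so $V(f_n,g_n)\to\Pv(\mu,\nu)$. As in Proposition \ref{prop:deriv}, all limit points of $(f_n,g_n)$ modulo constants lie in $\cS_\Lambda$, and $\limsup l_n(f_n,g_n)\le\max_{\cS_\Lambda}l$. It follows that
\[
\frac{\Pv(\mu,\nu)-V(f_n,g_n)}{t_n}\to0\qquad\text{and}\qquad l_n(f_n,g_n)\to\max_{\cS_\Lambda}l .
\]
We apply this to the empirical processes, with $t_n=n^{-1/2}$, by means of the extended continuous mapping theorem. This proves the limit law in (i). It also shows that the random maximizers in (ii) satisfy
\begin{equation}\label{bias}
\Pv(\mu,\nu)-V(f_n,g_n)=o_P(n^{-1/2}).
\end{equation}

By compactness modulo constants, $\Var_\mu(f)+\Var_\nu(g)$ is bounded away from zero on $\{(f,g)\in\cD_\Lambda:V\ge\Pv(\mu,\nu)-\epsilon\}$ for some $\epsilon>0$. By \eqref{bias}, $(f_n,g_n)$ lies in this set with probability tending to one. Condition on the first samples, and denote the second ones by $X_i',Y_i'$. The variables $g_n(Y_i')-f_n(X_i')-V(f_n,g_n)$ are then i.i.d.\ and centered. They are dominated by a fixed multiple of $1+|X_i'|+|Y_i'|$, which is square integrable. So Lindeberg's theorem applies, and the sample variances are consistent by the weak law for uniformly integrable arrays. Together with \eqref{bias}, this proves (ii).
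\end{proof}

\section{Some illustrative examples}\label{sec:examples}

\begin{example}\label{ex:models}
We check tameness in three standard cases. It suffices to verify \eqref{grid} for large $|k|$. Let $0<s<t$, and let $p$ denote the density of $\nu$.

In the Bachelier model, $\mu=N(0,s^2)$ and $\nu=N(0,t^2)$. Then $I=\R$ and $\Delta(z)\sim t^4p(z)/z^2$ as $|z|\to\infty$. Take $z_k=\sgn(k)\sqrt{|k|}$, so that $\ell_k\sim1/(2|z_k|)$. The density $p$ varies by a bounded factor on $\hat I_k$. Hence both terms on the left of \eqref{grid} are comparable to $p(z_k)/z_k^2$, and so is $d_k$. Since $w(y)\asymp1+y^2$, condition \eqref{tail} holds.

In the Black--Scholes model, $\mu$ and $\nu$ are lognormal with mean one and log-variances $s^2$ and $t^2$. Then $I=(0,\infty)$ and $\Delta(z)\sim t^4z^2p(z)/\log^2z$ at both ends. Take $z_k=\exp(\sgn(k)\sqrt{|k|})$, so that $\ell_k\sim z_k/(2|\log z_k|)$. The same comparison gives \eqref{grid}, and \eqref{tail} holds because $w(y)\asymp1+\log^2y$.

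Finally, let $\mu$ and $\nu$ be uniform on $[-1,1]$ and $[-2,2]$. Then $I=(-2,2)$ and $\Delta(z)=(2-|z|)^2/8$ for $1\le|z|\le2$. The grid $z_k=2\sgn(k)(1-2^{-|k|})$ satisfies \eqref{grid}, and $w$ grows logarithmically at $\pm2$.

Corollary \ref{cor:straddle} applies in all three cases.
\end{example}

\begin{example}\label{ex:slow}
Without semiconvexity, no estimator has the uniform rate of Theorem \ref{thm:convex}. Fix $1\le r<2$. Let $c(x,y)=-|y-x|^r$ for $|y-x|\le1$, and extend it linearly in $|y-x|$. These are the costs used in \cite{BLO} to show that dual attainment can fail below $C^2$. Put
\[
\gamma:=N(0,1),\qquad\gamma_\epsilon:=\tfrac12N(-\epsilon,1)+\tfrac12N(\epsilon,1),\qquad\epsilon:=n^{-1/4}.
\]
Then $\Pv(\gamma,\gamma)=0$, while a symmetric step of size $\epsilon$ shows that $\Pv(\gamma,\gamma_\epsilon)\le-\epsilon^r$.

The density of $\gamma_\epsilon$ with respect to $\gamma$ is $e^{-\epsilon^2/2}\cosh(\epsilon y)$, and its second moment is $\cosh(\epsilon^2)$. So the $\chi^2$-divergence between the two laws of the data is
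\[
\cosh(\epsilon^2)^n-1\le e^{1/2}-1<1.
\]
Their total variation distance is therefore less than $1/2$. For one of the two pairs, any estimator makes an error of at least $\frac12n^{-r/4}$ with probability at least $1/4$. The quantity $\Gamma$ stays bounded in this example.
\end{example}

\begin{example}\label{ex:plane}
In dimension two, the value cannot be estimated uniformly. The construction adapts the instability mechanism of \cite{BrJ}. Let $c(x,y)=-x_1y_1^2$ for $x,y\in\R^2$. Let $\mu$ be uniform on $\{-1,1\}\times[0,1]$ and let $\nu$ be uniform on $\{-3,-1,1,3\}\times[0,1]$. Keep the second coordinate fixed, and move the first one by the martingale kernel
\[
-1\mapsto\tfrac14\delta_{-3}+\tfrac12\delta_{-1}+\tfrac14\delta_1,\qquad 1\mapsto\tfrac14\delta_{-3}+\tfrac14\delta_1+\tfrac12\delta_3 .
\]
This shows that $\Pv(\mu,\nu)\le-2$.

Now draw $(S_i,U_i)$, $i\le N$, independently from $\mu$, and define the random pair
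\[
\mu^N:=\frac1N\sum_i\delta_{(S_i,U_i)},\qquad\nu^N:=\frac1{2N}\sum_i\big(\delta_{(S_i-2,U_i)}+\delta_{(S_i+2,U_i)}\big).
\]
The second coordinate has the same law under both measures, so every martingale coupling leaves it fixed. The $U_i$ are a.s.\ distinct. Hence the martingale coupling is unique, and $\Pv(\mu^N,\nu^N)=-\frac5N\sum_iS_i$. This tends to zero in probability as $N\to\infty$.

Sampling $n$ points from each of $\mu^N$ and $\nu^N$ selects $2n$ indices. They are distinct with probability at least $1-2n^2/N$. Given this event, and averaged over the random pair, the data have the same law as samples from $\mu$ and $\nu$.

Let $T$ be any estimator based on samples of size $n$. If $T\le-1$ has probability at most $1/2$ under $(\mu,\nu)$, then the error at $(\mu,\nu)$ exceeds $1$ with probability at least $1/2$. Otherwise, for large $N$, the event $\{T\le-1,\ \Pv(\mu^N,\nu^N)\ge-1/2\}$ has probability at least $1/3$. In either case there is a pair in convex order, supported in $[-3,3]\times[0,1]$, for which $T$ makes an error of at least $1/2$ with probability at least $1/3$.
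\end{example}

\begin{thebibliography}{99}

\bibitem{ACJ1}
A.~Alfonsi, J.~Corbetta, and B.~Jourdain.
Sampling of one-dimensional probability measures in the convex order and computation of robust option price bounds.
{\em Int. J. Theor. Appl. Finance}, 22(3), 2019.

\bibitem{ACJ2}
A.~Alfonsi, J.~Corbetta, and B.~Jourdain.
Sampling of probability measures in the convex order by Wasserstein projection.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(3):1706--1729, 2020.

\bibitem{BP}
J.~Backhoff-Veraguas and G.~Pammer.
Stability of martingale optimal transport and weak optimal transport.
{\em Ann. Appl. Probab.}, 32(1):721--752, 2022.

\bibitem{BHP}
M.~Beiglb\"ock, P.~Henry-Labord\`ere, and F.~Penkner.
Model-independent bounds for option prices: a mass transport approach.
{\em Finance Stoch.}, 17(3):477--501, 2013.

\bibitem{BJ}
M.~Beiglb\"ock and N.~Juillet.
On a problem of optimal transport under marginal martingale constraints.
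{\em Ann. Probab.}, 44(1):42--106, 2016.

\bibitem{BLO}
M.~Beiglb\"ock, T.~Lim, and J.~Ob\l\'oj.
Dual attainment for the martingale transport problem.
{\em Bernoulli}, 25(3):1640--1658, 2019.

\bibitem{BNT}
M.~Beiglb\"ock, M.~Nutz, and N.~Touzi.
Complete duality for martingale optimal transport on the line.
{\em Ann. Probab.}, 45(5):3038--3074, 2017.

\bibitem{BrJ}
M.~Br\"uckerhoff and N.~Juillet.
Instability of martingale optimal transport in dimension $d\ge2$.
{\em Electron. Commun. Probab.}, 27, 2022.

\bibitem{dBGM}
E.~del Barrio, E.~Gin\'e, and C.~Matr\'an.
Central limit theorems for the Wasserstein distance between the empirical and the true distributions.
{\em Ann. Probab.}, 27(2):1009--1071, 1999.

\bibitem{dBL}
E.~del Barrio and J.-M. Loubes.
Central limit theorems for empirical transportation cost in general dimension.
{\em Ann. Probab.}, 47(2):926--951, 2019.

\bibitem{GHT}
A.~Galichon, P.~Henry-Labord\`ere, and N.~Touzi.
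A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options.
{\em Ann. Appl. Probab.}, 24(1):312--336, 2014.

\bibitem{GKP}
N.~Ghoussoub, Y.-H. Kim, and A.~Z. Palmer.
Optimal stopping of stochastic transport minimizing submartingale costs.
{\em Trans. Amer. Math. Soc.}, 374, 2021.

\bibitem{GMS}
A.~Gonz\'alez-Sanz, G.~Mordant, and S.~Sheng.
Empirical optimal transport potentials: fast rates and a functional central limit theorem.
arXiv:2608.00649, 2026.

\bibitem{GO}
G.~Guo and J.~Ob\l\'oj.
Computational methods for martingale optimal transport problems.
{\em Ann. Appl. Probab.}, 29(6):3311--3347, 2019.

\bibitem{HLT}
P.~Henry-Labord\`ere and N.~Touzi.
An explicit martingale version of the one-dimensional Brenier theorem.
{\em Finance Stoch.}, 20(3):635--668, 2016.

\bibitem{HK}
D.~Hobson and M.~Klimmek.
Robust price bounds for the forward starting straddle.
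{\em Finance Stoch.}, 19(1):189--214, 2015.

\bibitem{HN}
D.~Hobson and A.~Neuberger.
Robust bounds for forward start options.
{\em Math. Finance}, 22(1):31--56, 2012.

\bibitem{HKMS}
S.~Hundrieser, M.~Klatt, A.~Munk, and T.~Staudt.
A unifying approach to distributional limits for empirical optimal transport.
{\em Bernoulli}, 30(4), 2024.

\bibitem{JLS}
W.~Ji, L.~Lei, and A.~Spector.
Model-agnostic covariate-assisted inference on partially identified causal effects.
arXiv:2310.08115, 2023.

\bibitem{MW}
F.~Mattesini and J.~Wiesel.
On the continuity of martingale optimal transport in higher dimensions.
arXiv:2611.16429, 2026.

\bibitem{Sh}
A.~Shapiro.
Asymptotic analysis of stochastic programs.
{\em Ann. Oper. Res.}, 30:169--186, 1991.

\bibitem{St}
V.~Strassen.
The existence of probability measures with given marginals.
{\em Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{vdV}
A.~W. van der Vaart.
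{\em Asymptotic Statistics}.
Cambridge University Press, 1998.

\bibitem{vdVW}
A.~W. van der Vaart and J.~A. Wellner.
{\em Weak Convergence and Empirical Processes}.
Springer, 1996.

\bibitem{Wi}
J.~Wiesel.
Continuity of the martingale optimal transport problem on the real line.
{\em Ann. Appl. Probab.}, 33(6A), 2023.

\end{thebibliography}

\end{document}
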